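# A maximum-principle proof of the Kesten–Goldie theorem with Markov-dependent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roitershtein (2007) proved that the stationary solution of a linear recursion with Markov-modulated coefficients has power-law tails. In his theorem the driving chain has a general state space and may be periodic, and the coefficients may have either sign. We give a short, self-contained proof of the whole theorem, including the uniform bounds and the criterion for positivity of the tail constant. The proof rests on one elementary maximum principle. It uses no renewal theorem, regeneration or spectral theory.

## 1. Introduction

### 1.1 The theorem

Let $(X_n,\xi_n,\rho_n)$ be a stationary sequence in $S\times\mathbb R^2$, where $S$ is a measurable space. Assume that the conditional law of $(X_n,\xi_n,\rho_n)$ given the past is a fixed kernel evaluated at $X_{n-1}$. Let $H$ be the transition kernel of $(X_n)$ and $\pi$ the law of $X_0$. Write $P_x$ for the law of the process started from $X_0=x$, so that $P=\int P_x\,\pi(dx)$. Put
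$$\Pi_n=\rho_1\cdots\rho_n,\qquad R=\sum_{n\ge1}\Pi_{n-1}\xi_n,\qquad \Lambda(s)=\limsup_{n\to\infty}\tfrac1n\log E|\Pi_n|^s .$$
Our indices are those of [R] shifted by one, so our $P_x$ is the measure $P_x^-$ of [R]. We keep the labels of the hypotheses in [R].

- **(A2)** There is a nonzero measure $\psi$ such that $\psi(A)>0$ implies $\sum_{n\ge1}H^n(x,A)>0$ for all $x$.
- **(A3)** For some $m\ge1$, the measures $H^m(x,\cdot)$, $x\in S$, have uniformly integrable densities with respect to a probability measure $\mu$.
- **(A4), (A5)** For some $c>1$, $|\xi_1|\le c$ and $c^{-1}\le|\rho_1|\le c$ a.s.
- **(A6)** $\Lambda(s_1)\ge0>\Lambda(s_2)$ for some $s_1,s_2>0$.
- **(A7)** There are no $\alpha>0$ and measurable $\theta:S\to[0,\alpha)$ with $\log|\rho_1|\in\theta(X_0)-\theta(X_1)+\alpha\mathbb Z$ a.s.

Condition (A7) of [R] also excludes functions $\theta$ depending on a sign variable, so it implies ours. Condition (A1) of [R], that the $\sigma$-field is countably generated, is not needed.

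Call the model *degenerate* if $\xi_1+\rho_1\Gamma(X_1)=\Gamma(X_0)$ a.s. for some measurable $\Gamma:S\to\mathbb R$. *Condition G* says that there is no measurable $\sigma:S\to\{\pm1\}$ with $\operatorname{sgn}\rho_1=\sigma(X_0)\sigma(X_1)$ a.s.

**Theorem.** *Assume (A2)–(A7). Then $\Lambda$ has a unique zero $\kappa>0$, and there is a set $S_0$ with $\pi(S_0)=1$ such that the following hold.*

**(a)** *For $\eta=\pm1$, the limit $K_\eta(x)=\lim_{t\to\infty}t^\kappa P_x(\eta R>t)$ exists uniformly in $x\in S_0$. Moreover, $t^\kappa P_x(|R|>t)\le C_1<\infty$ for all $x\in S_0$ and $t>0$. Hence $t^\kappa P(\eta R>t)\to\int K_\eta\,d\pi$.*

**(b)** *If the model is degenerate, then $K_1=K_{-1}=0$ $\pi$-a.e. Otherwise $t^\kappa P_x(|R|>t)\ge C_2>0$ for all $x\in S_0$ and $t\ge1$, and so $K_1+K_{-1}\ge C_2$.*

**(c)** *If $\xi_1>0$ and $\rho_1>0$ a.s., then $\inf_{S_0}K_1>0$.*

**(d)** *There are constants $p\ge q\ge0$ and measurable functions $h>0$ and $\sigma\in\{\pm1\}$ such that*
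$$K_\eta(x)=h(x)\bigl(p+\eta\, q\,\sigma(x)\bigr)\qquad\pi\text{-a.e.}$$
*Under Condition G, $q=0$, so $K_1=K_{-1}$ a.e.*

By (d), up to a null set, either both limits vanish ($p=0$), or both are positive ($p>q$), or $S$ splits into two sets on each of which exactly one is positive ($p=q>0$). Thus the Theorem contains the three main results of [R], namely Theorems 1.5, 1.6 and 1.8. Section 6 treats conditioning on $X_1$ instead of $X_0$.

### 1.2 Previous work

For i.i.d. coefficients the result is due to Kesten [K1]. The standard proof is Goldie's [Go], by implicit renewal theory, with positivity obtained from an inequality of Grincevičius [Gr]. Buraczewski and Damek [BD] gave a simple proof of positivity in that case.

Finite driving chains were treated by de Saporta [S], and recently under weak moment conditions by Alsmeyer and Behme [AB]. Both use Markov renewal theory. Mayer-Wolf, Roitershtein and Zeitouni [MRZ] treated $\xi\equiv1$, $\rho>0$ for a narrower class of chains than above. Collamore [C] treated Harris chains with unbounded positive multipliers, under spread-out and minorization conditions, by combining regeneration with Goldie's theory.

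To my knowledge, the only proof under (A2)–(A7) is that of [R], and all the proofs of convergence just listed rest on a renewal theorem.

### 1.3 What is new

The contribution is the proof.

| Task | In [R] | Here |
|---|---|---|
| Eigenfunctions | Nussbaum's Krein–Rutman theorem, measures of noncompactness | a Harnack inequality and a monotone limit |
| Existence of the limit | implicit renewal theory, Alsmeyer's Markov renewal theorem | rescaling and the maximum principle |
| Positivity | symmetrization, geometric sampling, ladder variables, an overshoot theorem | the maximum principle |
| Uniform bounds | regeneration, spectral radii of taboo kernels | the maximum principle |
| Signs and periodicity | an auxiliary chain, cyclic decomposition | no separate cases |

As by-products, the convergence is uniform in $x$ and (A1) is dropped. Like [R], we use the boundedness of the coefficients, so we do not recover the unbounded cases of [Go], [C] or [AB].

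Beyond basic measure theory we use only Fekete's lemma, Banach limits, the form of closed subgroups of $\mathbb R$, and the following fact.

**(W)** A uniformly bounded sequence of measurable functions on a $\sigma$-finite measure space has a subsequence whose integrals against every finite absolutely continuous measure converge.

This is weak sequential compactness in $L^2$ of an equivalent probability measure, together with the density of $L^2$ in $L^1$.

Several ingredients are classical. Comparing $R$ with $R-\xi_1$ after smoothing is Goldie's idea. The compactness in Lemma 1 is of the Yosida–Kakutani type [YK], and our barriers are Lyapunov functions of the usual kind. Taking a limit of translates and proving a Choquet–Deny property for it is the strategy of Feller's proof of the renewal theorem [F, Ch. XI]; see also [K2]. The simplification comes from two observations:

1. By the maximum principle, convergence along one sequence of scales already gives full convergence.
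2. One minus Lévy's concentration function of $R$ is exactly superharmonic, so the same principle gives positivity.

## 2. The driving chain

We need two facts about $H$.

**(I)** *If $\pi(A)>0$, then for every $x$ there is $n\ge1$ with $H^n(x,A)>0$.*

Indeed, the set $B=\{x:H^n(x,A)=0\ \forall n\ge1\}$ is absorbing. Suppose it is nonempty. Then $\psi(B^c)=0$ by (A2), so $\psi(B)>0$ and $B$ can be reached from every state. Stationarity gives $\pi(B)=\pi(B)+\int_{B^c}H^n(x,B)\,\pi(dx)$ for all $n$. Hence $\pi(B^c)=0$ and $\pi(A)=\int_BH(x,A)\,\pi(dx)=0$, a contradiction.

Next, $\pi=\pi H^m\ll\mu$. Let $S'$ be the set of $x$ at which $d\pi/d\mu>0$ and the bounds (A4), (A5) hold $P_x$-a.s. In case (c), require also that $\xi_1,\rho_1>0$ $P_x$-a.s. The set $S_0=\{x:H^n(x,S')=1\ \forall n\ge0\}$ is absorbing and has full $\pi$-measure. **From now on we replace $S$ by $S_0$.** Then $\pi$-null sets are $\mu$-null.

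**(U)** *If $f_k\to0$ boundedly and $\pi$-a.e., then $H^mf_k\to0$ uniformly.*

This holds because $\mu(|f_k|>\epsilon)\to0$ for each $\epsilon>0$, so $\sup_xH^m(x,\{|f_k|>\epsilon\})\to0$ by (A3). In particular $H^m(x,\cdot)\ll\pi$ for every $x$, and
$$A_j\uparrow S\quad\Longrightarrow\quad\inf_xH^m(x,A_j)\ge\tfrac12\ \text{ for some }j.\tag{1}$$

Below, $C$ denotes a finite constant that may change from line to line. Let $H_sf(x)=E_x[|\rho_1|^sf(X_1)]$ and $r_s=e^{\Lambda(s)}$.

**Lemma 1.** *For each $s>0$ we have $C^{-1}r_s^n\le E_x|\Pi_n|^s\le Cr_s^n$ for all $x$ and $n$. There is a measurable $h_s$, bounded away from $0$ and $\infty$, with $H_sh_s=r_sh_s$.*

*Proof.* Let $f_n(x)=E_x|\Pi_n|^s=H_s^n1(x)$. Both $f_{n+1}/f_n$ and $f_{n+1}/Hf_n$ lie in $[c^{-s},c^s]$. So, with $L=c^{2s}$, each $f=f_n$ satisfies
$$L^{-1}f\le Hf\le Lf.\tag{2}$$

We claim that $\sup f_n\le C\inf f_n$. Otherwise there are functions $g_k=f_{n_k}/\sup f_{n_k}$ with $\inf g_k\to0$. By (W), $H^mg_k$ converges pointwise along a subsequence. By (U), $H^{2m}g_k$ then converges uniformly to some $g\ge0$. This $g$ satisfies (2). Also $\sup g>0=\inf g$, because $L^{-2m}g_k\le H^{2m}g_k\le L^{2m}g_k$.

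From $g\le L^mH^mg$ we get $\pi(g>0)>0$. From $g\ge L^{-n}H^ng$ and (I) we get $g>0$ everywhere. Then (1) with $A_j=\{g\ge1/j\}$ gives $g\ge L^{-m}/(2j)$ for some $j$. This contradiction proves the claim.

The sequence $\sup f_n$ is submultiplicative and $\inf f_n$ is supermultiplicative. By Fekete's lemma and the claim, there is $r>0$ with $\inf f_n\le r^n\le\sup f_n$ for all $n$. Hence $C^{-1}\le r^{-n}f_n\le C$ and $r=r_s$.

Let $\bar f=\limsup_n r^{-n}f_n$. The reverse Fatou lemma gives $H_s\bar f\ge r\bar f$. So $r^{-n}H_s^n\bar f$ increases in $n$, and it lies in $[C^{-1},C^2]$. Its limit is the required $h_s$. ∎

Thus $\Lambda$ is a finite limit. It is convex by Hölder's inequality, and $\Lambda(0)=0$. By (A6) it has a unique positive zero $\kappa$, is negative on $(0,\kappa)$, and is positive on $(\kappa,\infty)$. Put $h=h_\kappa$ and fix
$$\max(0,\kappa-1)<\gamma<\kappa,\qquad\beta=\gamma+1,\qquad\varepsilon=\beta-\kappa>0 .$$
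Then $r_\gamma<1=r_\kappa<r_\beta$.

By Lemma 1 and Minkowski's inequality (or subadditivity, if $\gamma<1$), the series $R$ converges absolutely $P_x$-a.s. and
$$\sup_xE_x|R|^\gamma<\infty.\tag{3}$$
We have $R=\xi_1+\rho_1R'$, where $R'$ is the shifted series. Given $(X_0,X_1,\xi_1,\rho_1)$, the law of $R'$ is that of $R$ under $P_{X_1}$.

## 3. The maximum principle and the two bounds

Let $\mathbb R^*=\mathbb R\setminus\{0\}$. On $S\times\mathbb R^*$ define
$$Tf(x,y)=E_xf(X_1,\rho_1y),\qquad w_s(x,y)=h_s(x)|y|^s .$$
Then $Tw_s=r_sw_s$. The variable $y$ will play the role of $\pm1/t$. For $a>0$ let
$$D_a=S\times\{0<|y|\le ca\},\qquad W_a=S\times\{a\le|y|\le ca\}.$$

**Lemma 2 (maximum principle).** *Let $f$ be bounded and measurable on $D_a$, with $f\le Cw_\gamma$. If $f\le0$ on $W_a$ and $f\le Tf$ on $D_a\setminus W_a$, then $f\le0$ on $D_a$.*

*Proof.* Let $M=\sup_{D_a}f^+/w_\gamma<\infty$. One step from $D_a\setminus W_a$ stays in $D_a$, so on $D_a\setminus W_a$ we have $f\le Tf\le r_\gamma Mw_\gamma$. Hence $M\le r_\gamma M$, and $M=0$. ∎

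### The lower bound

**Lemma 3.** *Let $\Psi:S\times\mathbb R^*\to[0,1]$ be measurable, with $\Psi(x,y)$ a nondecreasing function of $|y|$ and $\Psi\ge T\Psi$. Then either $\Psi(x,\cdot)\equiv0$ for $\pi$-a.e. $x$, or there is $b>0$ with $\Psi(x,y)\ge b|y|^\kappa$ for all $x$ and all $|y|\le1$.*

*Proof.* Suppose the first alternative fails, so that $\pi(\Psi(\cdot,y_0)>0)>0$ for some $y_0$. Iterating $\Psi\ge T\Psi$ and using monotonicity gives
$$\Psi(x,c^ny)\ge E_x\Psi(X_n,y).$$
By (I), each $x$ has $\Psi(x,y)>0$ for some $y$. So the sets $A_j=\{x:\Psi(x,j)\ge1/j\}$ increase to $S$. Take $j$ as in (1) and put $a=c^mj$. The display with $n=m$ gives $\Psi\ge1/(2j)$ on $W_a$. For small $b'>0$, Lemma 2 therefore applies to $f=b'w_\kappa-\Psi$, and $\Psi\ge b'w_\kappa$ on $D_a$. ∎

### The upper bound

Fix $\delta\in(0,1]$. Until the end of Section 4, constants $C$ may depend on $\delta$. Let
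$$\varphi(z)=\min\{1,(z-1)^+/\delta\},\qquad F(x,y)=E_x\varphi(yR).$$
Then
$$P_x\bigl(\eta R>(1+\delta)t\bigr)\le F(x,\eta/t)\le P_x(\eta R>t).\tag{4}$$
We have $TF(x,y)=E_x\varphi(y(R-\xi_1))$. Since $\varphi$ vanishes on $[-1,1]$,
$$|\varphi(z)-\varphi(z')|\le\delta^{-1}|z-z'|\,(|z|^\gamma+|z'|^\gamma).$$
With (3) and $|\xi_1|\le c$, this gives
$$0\le F\le Cw_\gamma,\qquad|F-TF|\le Cw_\beta.\tag{5}$$

Normalize by setting $u=F/w_\kappa$ and $Qf=T(fw_\kappa)/w_\kappa$, that is,
$$Qf(x,y)=E_x\Bigl[\frac{|\rho_1|^\kappa h(X_1)}{h(x)}\,f(X_1,\rho_1y)\Bigr].$$
The operator $Q$ is positive, satisfies $Q1=1$, and commutes with dilations of $y$. By (5),
$$|u-Qu|\le C|y|^\varepsilon.\tag{6}$$

**Lemma 4.** *There is $C$ such that, for every $a>0$ and every bounded measurable $v$ with $Qv=v$,*
$$\sup_{D_a}|u-v|\le\sup_{W_a}|u-v|+Ca^\varepsilon .$$

*Proof.* By (5), choose $B>0$ with $|F-TF|\le B(r_\beta-1)w_\beta$. Let $M=\sup_{W_a}(|u-v|+Bw_\beta/w_\kappa)$ and
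$$f=\pm(F-vw_\kappa)+Bw_\beta-Mw_\kappa .$$
Then $f\le0$ on $W_a$, and $|f|/w_\gamma$ is bounded on $D_a$. Moreover,
$$Tf-f=\pm(TF-F)+B(r_\beta-1)w_\beta\ge0 .$$
Lemma 2 gives $f\le0$, so $|u-v|\le M$ on $D_a$. ∎

Since $F\le1$, the function $u$ is bounded for $|y|\ge1$. Lemma 4 with $v=0$ and $a=1$ shows that $u$ is bounded everywhere. Taking $\delta=1$ in (4), we obtain
$$P_x(|R|>t)\le C_1t^{-\kappa}\qquad(x\in S,\ t>0).\tag{7}$$

## 4. The limit

**Proposition 5.** *For $\eta=\pm1$, $u(x,\eta/t)$ converges as $t\to\infty$, uniformly in $x$. The limit $v(x,\eta)$ satisfies $v(X_0,\eta)=v(X_1,\eta\operatorname{sgn}\rho_1)$ $P$-a.s.*

*Proof.* Put $u_k(x,y)=u(x,y/k)$ for $k\in\mathbb N$. Iterating (6) gives
$$|u_k-Q^mu_k|\le C|y/k|^\varepsilon.\tag{8}$$

**Step 1: a subsequence converges pointwise.** For $1\le\lambda\le2$ we have
$$|\varphi(\lambda z)-\varphi(z)|\le2\delta^{-1}(\lambda-1)\mathbf 1\{|z|>1/2\}.$$
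By (7), it follows that $|u(x,\lambda y)-u(x,y)|\le C(\lambda-1)$. So the functions $u_k(x,\cdot)$ are equicontinuous on $\mathbb R^*$.

For $x\in S$ and a compact interval $J\subset\mathbb R^*$, the map $f\mapsto\int_JQ^mf(x,y)\,dy$ is integration against a finite measure. This measure is absolutely continuous with respect to $\pi\otimes dy$, by Fubini's theorem and $H^m(x,\cdot)\ll\pi$. By (W) and (8), there is a subsequence along which $\int_Ju_k(x,y)\,dy$ converges for all $x$ and $J$. From now on $k$ runs through this subsequence.

By equicontinuity, for every $x$ the functions $u_k(x,\cdot)$ converge locally uniformly to a continuous function $v(x,\cdot)$. The function $v$ is bounded and measurable, and $Qv=v$ by (6).

**Step 2: the convergence is uniform down to $y=0$.** Let
$$d_k(x)=\sup\{|u_k-v|(x,y):c^{-m}\le|y|\le c^{m+1}\}.$$
Then $d_k\to0$ boundedly and pointwise. On $W_1$, (8) gives
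$$|u_k-v|\le Ck^{-\varepsilon}+Q^m|u_k-v|\le Ck^{-\varepsilon}+CH^md_k ,$$
which tends to $0$ uniformly by (U). Lemma 4, applied to the function $v(x,ky)$ with $a=1/k$, now yields
$$\sup_{x\in S,\ 0<|y|\le c/k}|u(x,y)-v(x,ky)|\longrightarrow0.\tag{9}$$

**Step 3: $v$ is constant along paths.** We show that
$$P\text{-a.s.},\qquad v(X_1,\rho_1y)=v(X_0,y)\quad\text{for all }y\in\mathbb R^*.\tag{10}$$

On functions of $x$ alone, $Q$ acts as a Markov kernel $\tilde H$ with $C^{-1}H\le\tilde H\le CH$. For bounded measurable $f$, let $\nu(f)$ be a fixed Banach limit of the sequence $\int\tilde H^nf\,d\pi$. Then $\nu\tilde H=\nu$. Since $\nu(A)=\nu(\tilde H^m\mathbf 1_A)\le C\sup_xH^m(x,A)$, (U) shows that $\nu$ is a countably additive probability measure. If $\nu(A)=0$, then $A$ cannot be reached from $\nu$-almost any state, so $\pi(A)=0$ by (I).

Let $\tilde P$ be the law of $(X_0,X_1,\rho_1)$ under $\int P_x\,\nu(dx)$, reweighted by $|\rho_1|^\kappa h(X_1)/h(X_0)$. Under $\tilde P$, both $X_0$ and $X_1$ have law $\nu$. Since $\pi\ll\nu$, every $\tilde P$-null event is $P$-null. Define
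$$\mathcal E_f(y)=\tilde E\bigl[(f(X_1,\rho_1y)-f(X_0,y))^2\bigr].$$
Expanding the square, and using that $X_0$ and $X_1$ have the same law, we get
$$\mathcal E_u(y)=\tilde E\bigl[u(X_1,\rho_1y)^2-u(X_1,y)^2\bigr]+2\int u(x,y)\,(u-Qu)(x,y)\,\nu(dx).$$

Integrate this over $Y=\{a\le|y|\le1\}$ against the dilation-invariant measure $dy/|y|$. The sets $Y$ and $\rho_1Y$ differ by a set of measure at most $4\log c$, so the first term contributes at most $4\|u\|_\infty^2\log c$. By (6), the second contributes at most $C$, independently of $a$. Hence
$$\int_{|y|\le1}\mathcal E_u(y)\,\frac{dy}{|y|}<\infty .$$
For every $N$, Fatou's lemma now gives
$$\int_{|y|\le N}\mathcal E_v(y)\frac{dy}{|y|}\le\liminf_k\int_{|y|\le N/k}\mathcal E_u(y)\frac{dy}{|y|}=0 .$$
Since $v$ is continuous in $y$, (10) follows.

**Step 4: $v(x,y)$ depends on $y$ only through its sign.** This is the only use of (A7). The map $x\mapsto v_x=v(x,\cdot)$ is measurable into $C(\mathbb R^*)$, with the topology of locally uniform convergence. By (10) and stationarity, there is a state $o$ such that $P_o$-a.s. $v_{X_n}=v_o(\cdot/\Pi_n)$ for all $n$. The orbit
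$$O=\{v_o(g\,\cdot):g\in\mathbb R^*\}$$
is $\sigma$-compact, hence Borel. The set $\{x:v_x\notin O\}$ cannot be reached from $o$, so it is $\pi$-null by (I).

The stabilizer $\Sigma=\{g:v_o(g\,\cdot)=v_o\}$ is a closed subgroup of $\mathbb R^*$. Suppose it does not contain $(0,\infty)$. Then $\log(\Sigma\cap(0,\infty))\subset2\alpha\mathbb Z$ for some $\alpha>0$. Considering $g^2$ shows that $\log|g|\in\alpha\mathbb Z$ for all $g\in\Sigma$. Therefore
$$\chi:O\to\mathbb R/\alpha\mathbb Z,\qquad\chi\bigl(v_o(g\,\cdot)\bigr)=\log|g|\bmod\alpha,$$
is well defined. It is Borel, because preimages of closed sets are $\sigma$-compact. By (10),
$$\chi(v_{X_0})=\chi(v_{X_1})+\log|\rho_1|\pmod\alpha\qquad P\text{-a.s.},$$
which contradicts (A7).

So $\Sigma\supset(0,\infty)$, and $v(x,y)=v(x,\operatorname{sgn}y)$ for $\pi$-a.e. $x$ and all $y$. This extends to every $x$, because $v=Q^mv$ and $H^m(x,\cdot)\ll\pi$. Now (9) is the asserted convergence, and (10) is the asserted identity. ∎

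## 5. Proof of the Theorem

**(a)** The upper bound is (7). Write $v_\delta$ for the limit in Proposition 5. By (4), uniformly in $x$ as $t\to\infty$,
$$h(x)v_\delta(x,\eta)-o(1)\le t^\kappa P_x(\eta R>t)\le(1+\delta)^\kappa h(x)v_\delta(x,\eta)+o(1).$$
In particular $0\le hv_\delta\le C_1$, and $C_1$ does not depend on $\delta$. Since $\delta$ is arbitrary, $t^\kappa P_x(\eta R>t)$ is uniformly Cauchy as $t\to\infty$. Its limit is $K_\eta(x)=\lim_{\delta\to0}h(x)v_\delta(x,\eta)$.

**(b)** If the model is degenerate, then a.s.
$$\Gamma(X_0)=\sum_{j\le n}\Pi_{j-1}\xi_j+\Pi_n\Gamma(X_n).$$
The last term tends to $0$ in $P$-probability, since $\Pi_n\to0$ and $\Gamma(X_n)$ has a fixed law. So $R=\Gamma(X_0)$ a.s., and $K_{\pm1}=0$ a.e.

For the converse, consider
$$\Psi(x,y)=\inf_{z\in\mathbb R}P_x\bigl(|R-z|\ge1/|y|\bigr).$$
The probability is upper semicontinuous in $z$, so the infimum may be taken over $\mathbb Q$, and $\Psi$ is measurable. We have $R-z=\rho_1(R'-z')$ with $z'=(z-\xi_1)/\rho_1$. Conditioning on $(X_1,\xi_1,\rho_1)$ therefore gives $\Psi\ge T\Psi$, and Lemma 3 applies.

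In its first alternative, for a.e. $x$ the law of $R$ under $P_x$ is a point mass. The mass sits at $\Gamma(x)=\tan(E_x\arctan R)$, which is measurable in $x$. Then $R=\Gamma(X_0)$ and $R'=\Gamma(X_1)$ a.s., so the model is degenerate.

In its second alternative, for all $x$ and all $t\ge1$,
$$P_x(|R|>t)\ge\Psi\bigl(x,1/(2t)\bigr)\ge b\,(2t)^{-\kappa}.$$

**(c)** Take $\Psi(x,y)=P_x(|y|R>1)$. Since $R\ge\rho_1R'$ and $\rho_1>0$, we have $\Psi\ge T\Psi$. Since $R>0$, the first alternative of Lemma 3 fails. Hence $K_1\ge b>0$.

**(d)** Let $\ell_\eta=K_\eta/h$. Letting $\delta\to0$ along a sequence in Proposition 5 gives
$$\ell_\eta(X_0)=\ell_{\eta\operatorname{sgn}\rho_1}(X_1)\qquad\text{a.s.}\tag{11}$$
So both $f=\ell_1+\ell_{-1}$ and $f=|\ell_1-\ell_{-1}|$ satisfy $f(X_0)=f(X_1)$ a.s. Any such $f$ is $\pi$-a.e. constant: from a.e. $x$ the set $\{f\ne f(x)\}$ cannot be reached, so it is null by (I).

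Call the two constants $2p$ and $2q$. Let $\sigma=1$ where $\ell_1\ge\ell_{-1}$, and $\sigma=-1$ elsewhere. Then $p\ge q\ge0$ and $\ell_\eta=p+\eta q\sigma$ a.e. If $q>0$, then (11) gives $\operatorname{sgn}\rho_1=\sigma(X_0)\sigma(X_1)$ a.s., so Condition G fails. ∎

## 6. Conditioning on the next state

The paper [R] works throughout with our $P_x$ (see its Remark 1.9), but its display (1.5) is printed with conditioning on our $X_1$. That version follows at once. Given $X_1=x$, the variable $R'$ has the $P_x$-law of $R$ and is independent of the bounded pair $(\xi_1,\rho_1)$. So, for a.e. $x$,
$$t^\kappa P(\eta R>t\mid X_1=x)\longrightarrow E\bigl[|\rho_1|^\kappa K_{\eta\operatorname{sgn}\rho_1}(x)\bigm|X_1=x\bigr].$$
The upper bound, the lower bound (for $t\ge2c$), the degeneracy criterion, part (c), and the equality of the two limits under Condition G all carry over.

The three-way alternative stated after the Theorem must be read with conditioning on $X_0$, as in its proof in [R, §5.2], because it can fail otherwise. Take $S=\{\pm1\}$ and allow every transition except $-1\to-1$. Let $\xi_n=X_{n-1}$ and $\rho_n=X_{n-1}X_nM_n$, where the $M_n$ are i.i.d. uniform on $[\frac14,\frac74]$ and independent of the chain. Then
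$$R=X_0\sum_{n\ge0}M_1\cdots M_n .$$
Given $X_1=1$ both tail constants are positive, whereas given $X_1=-1$ only the right one is.

## References

[AB] G. Alsmeyer and A. Behme, Tail behavior of Markov-modulated generalized Ornstein–Uhlenbeck processes, arXiv:2601.09314 (2026).

[BD] D. Buraczewski and E. Damek, A simple proof of heavy tail estimates for affine type Lipschitz recursions, arXiv:1604.06943 (2016).

[C] J. F. Collamore, Random recurrence equations and ruin in a Markov-dependent stochastic economic environment, *Ann. Appl. Probab.* 19 (2009); arXiv:0908.4479.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[Go] C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, *Ann. Appl. Probab.* 1 (1991), 126–166.

[Gr] A. K. Grincevičius, Products of random affine transformations, *Lithuanian Math. J.* 20 (1980), 279–282.

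[K1] H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* 131 (1973), 207–248.

[K2] H. Kesten, Renewal theory for functionals of a Markov chain with general state space, *Ann. Probab.* 2 (1974), 355–386.

[MRZ] E. Mayer-Wolf, A. Roitershtein and O. Zeitouni, Limit theorems for one-dimensional transient random walks in Markov environments, *Ann. Inst. H. Poincaré Probab. Statist.* 40 (2004), 635–659.

[R] A. Roitershtein, One-dimensional linear recursions with Markov-dependent coefficients, *Ann. Appl. Probab.* 17 (2007), 572–608; arXiv:math/0409335.

[S] B. de Saporta, Tail of the stationary solution of the stochastic equation $Y_{n+1}=a_nY_n+b_n$ with Markovian coefficients, *Stochastic Process. Appl.* 115 (2005), 1954–1978.

[YK] K. Yosida and S. Kakutani, Operator-theoretical treatment of Markoff's process and mean ergodic theorem, *Ann. of Math.* 42 (1941), 188–228.
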